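# Sahi's correlation inequality beyond dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Sahi proved Sahi's extension of the FKG inequality for monotone functions on $[0,1]^2$, and left $[0,1]^d$ open for $d>2$, even for three functions. We prove the three-function inequality for all $d\le5$, for Lebesgue measure and for every FKG measure on a product of $d$ finite chains. In every dimension we prove it when one function depends on at most three coordinates, and for three events one of which is covered by the other two. For arbitrary triples in arbitrary dimension we prove it up to an absolute constant. We also extend the Lieb–Sahi theorem for any number of functions.

## 1. Introduction

For bounded functions $f_1,\dots,f_n$ on a probability space and $S\subseteq[n]$, put $m(S)=\mathbb E\prod_{i\in S}f_i$. Sahi's functional is

$$E_n(f_1,\dots,f_n)=\sum_{\pi}(-1)^{|\pi|-1}\prod_{S\in\pi}(|S|-1)!\,m(S),\tag{1}$$

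where $\pi$ runs over the set partitions of $[n]$. Thus $E_2$ is the covariance, and

$$E_3(f,g,h)=2\mathbb E[fgh]-\mathbb Ef\,\mathbb E[gh]-\mathbb Eg\,\mathbb E[fh]-\mathbb Eh\,\mathbb E[fg]+\mathbb Ef\,\mathbb Eg\,\mathbb Eh .$$

A probability measure on a finite distributive lattice is *FKG* if $\mu(a\vee b)\mu(a\wedge b)\ge\mu(a)\mu(b)$. An *FKG space of dimension $d$* will mean either a product of $d$ finite chains with an FKG measure, or $[0,1]^d$ with Lebesgue measure. Zero weights are allowed, so this covers all finite distributive lattices, since they are sublattices of such products.

A function is *monotone* if it is bounded, Borel, nonnegative and decreasing. Reversing the order gives the same results for increasing functions.

Sahi [S], following Richards [Ri], conjectured that $E_n\ge0$ for monotone functions on every FKG space. The case $n=2$ is the FKG inequality [FKG].

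### Previous results

- Sahi [S] proved the conjecture on $\{0,1\}^2$, and for a subclass of monotone functions under product measures. Blinovsky [B1, B2] treated chains, and nonnegative combinations of indicators of principal up-sets.
- Lieb and Sahi [LS] proved it for all $n$ for Lebesgue measure on $[0,1]^2$, and for indicators of boxes $\prod_i[0,r_i]$ in $[0,1]^d$.
- Kahn [K] proved a qualitative consequence of the case $n=3$ in all dimensions. For monotone events with $\mu(C)>0$, if $A$ is independent of $B\cap C$ and $B$ is independent of $A\cap C$, then $A$ and $B$ are independent. He describes the case $n=3$ itself as having "proved thoroughly intractable".
- Gladkov [G] proved a related quadratic inequality for events with equal pairwise intersections, recalled below.

To my knowledge, $E_3\ge0$ was not known for arbitrary monotone functions in any dimension $d\ge3$.

### New results

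**Theorem 1.** *Let $f,g,h$ be monotone functions on an FKG space of dimension $d$. Then $E_3(f,g,h)\ge0$ in each of the following cases.*

*(a) $d\le5$.*

*(b) $d$ is arbitrary, and $h$ depends on at most three coordinates.*

*(c) $d$ is arbitrary, and $f,g,h$ are the indicators of sets $A,B,C$ with $A\subseteq B\cup C$.*

**Corollary 2.** *Let an FKG space be partitioned as $T\sqcup C_1\sqcup C_2\sqcup C_3\sqcup B$, with each $T\cup C_i$ increasing, and put $c_i=\mu(C_i)$. Then*

$$\mu(T)\mu(B)\ \ge\ c_1c_2+c_1c_3+c_2c_3+\frac{c_1c_2c_3}{1+\min\{\mu(T),\mu(B)\}}.$$

Gladkov's inequality for three sets $C_i$ is this statement without the last term. The corollary applies, for example, to the five connection patterns of three vertices in Bernoulli bond percolation on a finite graph.

**Theorem 3.** *For all monotone $f,g,h$ on any FKG space,*

$$\mathbb E[fgh]-\mathbb Ef\,\mathbb Eg\,\mathbb Eh\ \le\ 13\,\big[\operatorname{Cov}(f,gh)+\operatorname{Cov}(g,fh)+\operatorname{Cov}(h,fg)\big].$$

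The conjecture $E_3\ge0$ is exactly this inequality with $1$ in place of $13$. Positive association alone gives no finite constant. In the positively associated example in [K], the three covariances vanish while the left side equals $1/24$.

**Theorem 4.** *Let $\mu$ be an FKG measure on a product of any number of finite chains, and let $n$ be arbitrary. Let $f_i=g_ik_i$, where $g_i$ and $k_i$ are monotone, $k_i>0$, and $k_i(a\vee b)k_i(a\wedge b)\ge k_i(a)k_i(b)$. Then $E_n(f_1,\dots,f_n)\ge0$ if either*

*(a) all the $g_i$ depend only on the same two coordinates, or*

*(b) three of the $g_i$ satisfy one of the hypotheses of Theorem 1 and the others are constant.*

Part (a), whose proof uses the planar theorem of [LS], contains both results of [LS] as limiting cases. The planar theorem is the case of uniform $\mu$ and $k_i=1$. The indicator of a box is a limit of admissible functions $k_i$.

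The full conjecture is not settled here. For arbitrary functions it remains open when $n=3$, $d\ge6$, and when $n\ge4$, $d\ge3$.

### Method

The only term of $E_3$ that involves three independent samples is the product of the three means. We bound it by the expected dimension of an intersection of three subspaces, built from just two samples (Section 4). We estimate that dimension by duality (Section 3). Linear algebra on antipodal pairs has a precedent in Reimer's work [Re], and subspaces attached to up-sets appear in the recent proof of Chvátal's conjecture [C]. Theorem 3 has an independent proof by change of measure. No computer calculation is used.

## 2. Reduction to the cube

The following lemma is standard. See [K, footnote 1], where the Boolean case is credited to van den Berg.

**Lemma 5.** *An FKG measure on a product of $d$ finite chains is the image of Lebesgue measure on $(0,1]^d$ under an order-preserving map $\Psi$, whose $i$-th coordinate depends only on the first $i$ variables.*

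*Proof.* Let $\Psi_i(\xi)$ be the $\xi_i$-quantile of the conditional law of the $i$-th coordinate, given that the earlier coordinates are $\Psi_1(\xi),\dots,\Psi_{i-1}(\xi)$. Then $\Psi$ has law $\mu$.

Marginals of FKG measures are FKG, by the four functions theorem [AD]. So for prefixes $a\le a'$ of positive probability and values $s>s'$ of the next coordinate,

$$\mu(a,s)\mu(a',s')\le\mu(a,s')\mu(a',s).$$

Summing over $s>r\ge s'$, for each fixed $r$, shows that the conditional law increases stochastically with the prefix. Hence $\Psi$ preserves order. ∎

The coordinates may be sampled in any order, so composition with $\Psi$ preserves each hypothesis of Theorem 1. The inequalities in Theorems 1 and 3 are trilinear, and $f=\int_0^\infty 1_{\{f>s\}}\,ds$. It therefore suffices to prove these theorems for indicators of decreasing sets $A,B,C$ in the cube with Lebesgue measure.

Let $U,V,W$ be the complements of $A,B,C$, so they are increasing. Let $M$ be the set of points lying in at least two of $U,V,W$. Expanding, and using

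$$1_M=1_{U\cap V}+1_{U\cap W}+1_{V\cap W}-2\cdot1_{U\cap V\cap W},$$

we obtain

$$\begin{aligned}E_3(1_A,1_B,1_C)={}&\mu(M)-\mu(U\setminus W)\mu(V)-\mu(V\setminus U)\mu(W)-\mu(W\setminus V)\mu(U)\\&-\mu(U)\mu(V)\mu(W).\end{aligned}\tag{2}$$

## 3. An inequality for three subspaces

In this section we work with families of subsets of $[d]$. For two families $P,Q$ put

$$\langle P,Q\rangle=\#\{S\in P: S^c\in Q\}.$$

This extends to a symmetric bilinear form on functions on $2^{[d]}$. If $P$ is an up-set, then so is $P^*=\{S:S^c\notin P\}$.

Fix the vectors $x=(1,0)$, $y=(0,1)$, $z=(1,-1)$. For distinct $p,q\in\{x,y,z\}$, let $e^{pq}_S\in(\mathbb R^2)^{\otimes d}$ be the pure tensor with factor $p$ at the positions in $S$ and factor $q$ elsewhere. For fixed $p,q$ these tensors form a basis. For an up-set $P$ define

$$P_p=\operatorname{span}\{e^{pq}_S:S\in P\}.$$

This space does not depend on $q$: it is the span of all pure tensors having factor $p$ at every position of some member of $P$.

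Since $e^{pq}_S=e^{qp}_{S^c}$, up-sets $P,Q$ satisfy

$$\begin{aligned}P_p\cap Q_q&=\operatorname{span}\{e^{pq}_S:S\in P,\ S^c\in Q\},\\ P_p\cap Q^*_q&=\operatorname{span}\{e^{pq}_S:S\in P\setminus Q\}.\end{aligned}\tag{3}$$

In particular $\dim(P_p\cap Q_q)=\langle P,Q\rangle$, $P_p\cap P^*_q=0$, and $P^*_q$ has codimension $|P|$.

Orthogonality will refer to the nondegenerate bilinear form $\det^{\otimes d}$, which is symmetric or skew. It pairs $e^{pq}_S$ nontrivially with $e^{pq}_{S'}$ exactly when $S'=S^c$. Hence

$$P_p\perp P^*_p.\tag{4}$$

For up-sets $U,V,W$, let $M$ again denote the family of sets belonging to at least two of them. Define

$$\begin{aligned}t(U,V,W)&=\dim(U_x\cap V_y\cap W_z),\\ \beta(U,V,W)&=|M|-\langle U\setminus W,V\rangle-\langle V\setminus U,W\rangle-\langle W\setminus V,U\rangle.\end{aligned}$$

Expanding the set differences shows that $\beta$ is symmetric in its three arguments.

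**Lemma 6.** *For all up-sets $U,V,W\subseteq2^{[d]}$,*

$$t(U,V,W)\le\beta(U,V,W)+\big\langle (V\cap W)\setminus U,\ V\cap W\big\rangle.$$

*Proof.* Put $P=U\cup W$, $Q=V\cup W$ and $D=U\cup V$, so that $M=P\cap Q\cap D$. Define

$$\mathcal I=U_x\cap V_y\cap W_z,\qquad \mathcal T=D^*_x\cap W_y\cap W_z,\qquad \mathcal H=(V\cap W)_y\cap W_z.$$

*Step 1: a lower bound on $\dim\mathcal T$.* By (3),

$$P_y\cap M^*_x=P_y\cap(Q\cap D)^*_x,\qquad Q_z\cap(Q\cap D)^*_x=Q_z\cap D^*_x.$$

Therefore $P_y\cap Q_z\cap M^*_x=P_y\cap Q_z\cap D^*_x$. Both $P\setminus D$ and $Q\setminus D$ lie in $W$, so by (3) this space is contained in $\mathcal T$. Thus

$$\dim\mathcal T\ge\langle P,Q\rangle-|M|.\tag{5}$$

*Step 2: a projection of $\mathcal I$.* From now on use coordinates in the basis $e^{yz}_S$. Let $\Pi$ be the projection that keeps the coordinates with $S\in W$. Its kernel is $W^*_z$, and $\Pi\mathcal I\subseteq\mathcal H$.

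A vector in $\mathcal I\cap\ker\Pi$ is supported on $\{S\in V\setminus W: S^c\in W\}$. If its coordinates with $S\in U$ vanish, then it lies in $U_x\cap U^*_z=0$. Hence

$$\dim(\mathcal I\cap\ker\Pi)\le\langle (U\cap V)\setminus W,\ W\rangle.\tag{6}$$

*Step 3: duality.* Let $\phi\in\mathcal I$ and $\psi\in\mathcal T$. By (4), $\phi\perp\psi$, because $\phi\in D_x$ and $\psi\in D_x^*$. Also $\phi-\Pi\phi\perp\psi$, because $\phi-\Pi\phi\in W^*_z$ and $\psi\in W_z$. So $\Pi\mathcal I\subseteq\mathcal H\cap\mathcal T^\perp$. Computing the rank of the pairing between $\mathcal H$ and $\mathcal T$ from each side gives

$$\dim\Pi\mathcal I\le\dim\mathcal H-\dim\mathcal T+\dim(\mathcal T\cap\mathcal H^\perp).\tag{7}$$

A vector in $\mathcal T\cap\mathcal H^\perp$ is supported on $\{S\in W:S^c\in W\setminus V\}$. If its coordinates with $S\notin D$ vanish, then it lies in $D_y\cap D^*_x=0$. Hence

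$$\dim(\mathcal T\cap\mathcal H^\perp)\le\langle W\setminus D,\ W\setminus V\rangle.\tag{8}$$

*Step 4: counting.* Write $u,v,w$ for the indicators of $U,V,W$, and $\bar u=1-u$, and so on. Combining (5)–(8),

$$t\le\langle uv\bar w+vw,\ w\rangle+\langle\bar u\bar vw,\ \bar vw\rangle+|M|-\langle P,Q\rangle.$$

We have $1_Q=v+\bar vw$ and $1_P=u\bar w+w=u+\bar uw$. So

$$\langle P,Q\rangle=\langle u\bar w+w,\ v\rangle+\langle u+\bar uw,\ \bar vw\rangle.$$

Subtracting $\beta=|M|-\langle u\bar w,v\rangle-\langle\bar uv,w\rangle-\langle\bar vw,u\rangle$, we get

$$\begin{aligned}t-\beta&\le\langle uv\bar w+vw-v+\bar uv,\ w\rangle+\langle\bar u\bar vw-\bar uw,\ \bar vw\rangle\\&=\langle\bar uvw,w\rangle-\langle\bar uvw,\bar vw\rangle=\langle\bar uvw,vw\rangle.\qquad∎\end{aligned}$$

**Proposition 7.** *We have $t(U,V,W)\le\beta(U,V,W)$ if (a) $d\le5$, or (b) $W$ depends on at most three coordinates, or (c) $V\cap W\subseteq U$.*

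*Proof.* Case (c) is immediate from Lemma 6. For (a) and (b) we use two reductions. Each applies in the same way to any of the three families.

*Pruning.* Suppose a minimal member $S$ of $U$ lies in $V\cup W$. We claim that deleting $S$ from $U$ does not increase $\beta-t$.

Let $v,w$ be the values of $1_V,1_W$ at $S$, and let $v',w'$ be their values at $S^c$. The deletion lowers $t$ by at most $1$. By (3) it leaves $U_x\cap V_y$ unchanged if $v'=0$, and it leaves $U_x\cap W_z$ unchanged if $w'=0$. So $t$ drops by at most $v'w'$. On the other hand, $\beta$ drops by

$$v+w-2vw-(1-w)v'+vw'-w'(1-v').$$

For $(v,w)=(1,1),(1,0),(0,1)$ this equals $v'w'$, $\;1-v'+v'w'$, $\;1-w'+v'w'$ respectively. Each is at least $v'w'$, which proves the claim.

*Splitting.* Suppose $U$ and $V$ do not depend on some coordinate, say the last. Write $U',V'$ for their sections, and $W^0\subseteq W^1$ for the two sections of $W$. Then

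$$U_x=U'_x\otimes\mathbb R^2,\qquad V_y=V'_y\otimes\mathbb R^2,\qquad W_z=(W^0_z\otimes x)\oplus(W^1_z\otimes z).$$

So $t(U,V,W)=t(U',V',W^0)+t(U',V',W^1)$. The same additivity holds for $\beta$, since each of its terms involves $W$ only once.

Now suppose (a) fails. Choose a counterexample with $d$ minimal, and then with $|U|+|V|+|W|$ minimal. For $d=0$ we have $t=\beta=uvw$, so $d\ge1$. By pruning, no minimal member of one family belongs to another family.

If one family contained a singleton $\{i\}$, then no minimal member of the other two would contain $i$. Those two would not depend on $i$, and splitting would give a counterexample with smaller $d$. So every member of every family has at least two elements.

A member of $V\cap W$ is not minimal in $V$, so it has at least three elements. Since $d\le5$, the sets $S$ and $S^c$ cannot both lie in $V\cap W$. Lemma 6 now gives $t\le\beta$, a contradiction.

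For (b), choose a counterexample in that class with $d$ minimal, and then with $|U|+|V|$ minimal. Pruning $U$ and $V$ and splitting as above shows that every member of $W$ has at least two elements. Let $W$ depend only on the coordinates in $J$, where $|J|\le3$. One of $S\cap J$ and $S^c\cap J$ has at most one element, so $S$ and $S^c$ cannot both lie in $W$. Lemma 6 again gives a contradiction. ∎

## 4. From three samples to two

Let $\mathcal U(s),\mathcal V(s),\mathcal W(s)$, for $s\in[0,1]$, be increasing families of subspaces of a finite-dimensional space. Put

$$X_{qrs}=\mathcal U(q)\cap\mathcal V(r)\cap\mathcal W(s),\qquad n_{qrs}=\dim X_{qrs}.$$

For $r\le s$, let $t_{rs}$ be the dimension of the intersection of the three spaces

$$\mathcal U(r)\otimes\mathbb R^2+\mathcal U(s)\otimes x,\qquad \mathcal V(r)\otimes\mathbb R^2+\mathcal V(s)\otimes y,\qquad \mathcal W(r)\otimes\mathbb R^2+\mathcal W(s)\otimes z.$$

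**Lemma 8.** *If $q,r,s$ are independent and uniform on $[0,1]$, then $\mathbb E\,n_{qrs}\le\frac12\,\mathbb E\,t_{r\wedge s,\,r\vee s}$.*

*Proof.* For subspaces $X,Y,Z$ put

$$\nu(X,Y,Z)=\dim X+\dim Y+\dim Z-\dim(X+Y+Z).$$

This is the dimension of the kernel of the sum map on $X\oplus Y\oplus Z$, so it is increasing in each argument.

For $r\le s$, a vector $\phi\otimes x+\psi\otimes y$ lies in all three displayed spaces exactly when $\psi\in X_{rss}$, $\phi\in X_{srs}$ and $\phi+\psi\in X_{ssr}$. Therefore

$$t_{rs}=\nu(X_{rss},X_{srs},X_{ssr}).$$

Fix $s_1\le s_2\le s_3$, and abbreviate $s_i$ to $i$ in subscripts. Put

$$a=n_{122}+n_{212}+n_{221},\qquad b=n_{322}+n_{232}+n_{223},\qquad c=n_{222}.$$

Let $\Sigma$ be the sum of $n_{ijk}$ over the six permutations of $1,2,3$. Let $N=X_{322}+X_{232}+X_{223}$. Any two of these three summands meet in $X_{222}$, so $\dim N\le b-2c$. Now

$$\begin{aligned}
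t_{12}&\ge a-c,\\
t_{23}&\ge\nu(X_{232}+X_{223},\ X_{322}+X_{223},\ X_{322}+X_{232})=2b-3c-\dim N\ge b-c,\\
t_{13}&\ge\nu(X_{123}+X_{132},\ X_{213}+X_{312},\ X_{231}+X_{321})\ge\Sigma-a-\dim N\ge\Sigma-a-b+2c.
\end{aligned}$$

The first line holds because $X_{122},X_{212},X_{221}$ lie in $X_{222}$. The third uses $X_{123}\cap X_{132}=X_{122}$, its two analogues, and the fact that all six spaces lie in $N$.

Adding gives $t_{12}+t_{13}+t_{23}\ge\Sigma$. Apply this to the order statistics of $q,r,s$ and take expectations. ∎

Let $\xi,\xi'$ be independent uniform points of $[0,1]^d$, and put $\xi^-=\xi\wedge\xi'$ and $\xi^+=\xi\vee\xi'$. For $S\subseteq[d]$, let $\xi_S$ have $i$-th coordinate $\xi_i^+$ if $i\in S$, and $\xi_i^-$ otherwise. An increasing set $U\subseteq[0,1]^d$ determines the random up-set

$$\widehat U=\{S\subseteq[d]:\xi_S\in U\}.$$

**Proposition 9.** *For increasing Borel sets $U,V,W\subseteq[0,1]^d$,*

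$$\mu(U)\mu(V)\mu(W)\le2^{-d}\,\mathbb E\,t(\widehat U,\widehat V,\widehat W).$$

*Proof.* For $0\le k\le d$ and $\eta\in[0,1]^{d-k}$, let

$$U^k(\eta)=\{S\subseteq[k]:(\xi_S|_{[k]},\eta)\in U\},$$

and define $V^k,W^k$ likewise. Take $\eta,\eta',\eta''$ uniform, independent of each other and of $\xi,\xi'$. Put

$$\tau_k=2^{-k}\,\mathbb E\,t\big(U^k(\eta),V^k(\eta'),W^k(\eta'')\big).$$

Then $\tau_0$ is the left side of the proposition and $\tau_d$ is the right side. For $\eta\in[0,1]^{d-k-1}$,

$$U^{k+1}(\eta)_x=U^k(\xi^-_{k+1},\eta)_x\otimes\mathbb R^2+U^k(\xi^+_{k+1},\eta)_x\otimes x,$$

and similarly for $V$ with $y$ and for $W$ with $z$. Condition on all the random coordinates whose index is not $k+1$. Apply Lemma 8 to $\mathcal U(s)=U^k(s,\eta)_x$, $\mathcal V(s)=V^k(s,\eta')_y$ and $\mathcal W(s)=W^k(s,\eta'')_z$. This gives $\tau_k\le\tau_{k+1}$. ∎

**Proof of Theorem 1.** If $S$ is a uniformly random subset of $[d]$, independent of $\xi,\xi'$, then $\xi_S$ and $\xi_{S^c}$ are independent uniform points. So the first four terms on the right of (2) add up to $2^{-d}\,\mathbb E\,\beta(\widehat U,\widehat V,\widehat W)$. By Proposition 9,

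$$E_3(1_A,1_B,1_C)\ \ge\ 2^{-d}\,\mathbb E\big[\beta(\widehat U,\widehat V,\widehat W)-t(\widehat U,\widehat V,\widehat W)\big].$$

Each hypothesis of Theorem 1 implies the corresponding hypothesis of Proposition 7, for every $\xi,\xi'$. So the right side is nonnegative. ∎

**Proof of Corollary 2.** Take $U,V,W$ to be the sets $T\cup C_i$. Then $V\cap W=T\subseteq U$, so Theorem 1(c) applies to their complements. Identity (2), which holds in any probability space, becomes

$$0\le E_3=\big(1+\mu(T)\big)\big(\mu(T)\mu(B)-c_1c_2-c_1c_3-c_2c_3\big)-c_1c_2c_3.$$

Each $B\cup C_i$ is decreasing. Reversing the order therefore gives the same inequality with $1+\mu(B)$ as the first factor. ∎

## 5. Proof of Theorem 3

By Section 2 it suffices to treat decreasing sets in the cube. Such a set is approximated in measure by the union of the dyadic cubes of a fixed small size that it contains. That union is a decreasing event in finitely many binary digits. After reversing the order, we may therefore assume that $A,B,C$ are nonempty increasing subsets of $\{-1,1\}^N$ with the uniform measure $\mu$.

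Put $T=A\cap B\cap C$ and $m=\mu(T)$. Let $\delta_A=m-\mu(A)\mu(B\cap C)$, and define $\delta_B,\delta_C$ likewise. We must show that

$$m-\mu(A)\mu(B)\mu(C)\le13(\delta_A+\delta_B+\delta_C).$$

**Tilting and thinning.** We use a discrete form of the Knothe–Rosenblatt transport. Let $\omega$ have law $\mu$, and let $\zeta_1,\dots,\zeta_N$ be uniform on $[0,1]$, all independent.

A *tilt* is a sequence $\theta=(\theta_i)$ in which $\theta_i\in[0,1]$ is a function of $\omega_1,\dots,\omega_{i-1}$. Then

$$D_\theta=\prod_i(1+\theta_i\omega_i)$$

is a probability density. Under it, $\omega_i=1$ has conditional probability $(1+\theta_i)/2$ given the past.

Let $R_\theta\in\{-1,1\}^N$ have $i$-th coordinate $1$ exactly when $\omega_i=1$ and $\zeta_i\le1/(1+\theta_i)$. Then $R_\theta\le\omega$, and $R_\theta$ decreases when $\theta$ increases.

Suppose $\theta'\le\theta$ are tilts. Under $D_{\theta'}$, given $(\omega_j,\zeta_j)_{j<i}$, the $i$-th coordinate of $R_\theta$ is $1$ with probability $\frac{1+\theta'_i}{2(1+\theta_i)}\le\frac12$. So $R_\theta$ is stochastically dominated by $\mu$. For every increasing set $P$, therefore,

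$$\mathbb E\big[D_{\theta'}1_P(R_\theta)\big]\le\mu(P),\quad\text{with equality if }\theta'=\theta.\tag{9}$$

Let $\sigma^A_i=\mathbb E[\omega_i\mid\omega_1,\dots,\omega_{i-1},\ \omega\in A]$, taken to be $0$ if the conditioning event is empty. Since $A$ is increasing, $\sigma^A$ is a tilt, and $D_{\sigma^A}=1_A/\mu(A)$. Define

$$G_A=\{\omega\in A,\ R_{\sigma^A}\in B\cap C\}.$$

Then $G_A\subseteq\{\omega\in T\}$, and $\mathbb P(G_A)=m-\delta_A$ by the equality case of (9). Define $\sigma^B,\sigma^C,G_B,G_C$ likewise.

**An estimate for a pair.** Put $K_{AB}=\prod_i(1+\sigma_i^A\sigma_i^B)^{-1}$ and $G=G_A\cap G_B$. We claim that

$$\mathbb E\big[(1-K_{AB})1_G\big]\le6(\delta_A+\delta_B).\tag{10}$$

Let $\theta=\frac12\min(\sigma^A,\sigma^B)$. On $G$, the point $R_\theta$ lies above a point of $B\cap C$ and above a point of $A\cap C$, so it lies in $T$. By (9), $\mathbb E[D_\theta1_G]\le m$.

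Next put

$$F_A=\prod_i\frac{1-\theta_i\omega_i}{1-\theta_i\sigma^A_i},\qquad \theta'_i=\frac{\sigma^A_i-\theta_i}{1-\theta_i\sigma^A_i}\in[0,\sigma_i^A].$$

Since $\omega_i^2=1$, we have $D_{\theta'}=F_AD_{\sigma^A}$. By (9),

$$\mathbb E[F_A1_{G_A}]\le\mu(A)\mu(B\cap C)=m-\delta_A.$$

With $F_B$ defined in the same way, $\mathbb E[F_B1_{G_B}]\le m-\delta_B$. Since $\mathbb P(G)\ge m-\delta_A-\delta_B$, we obtain

$$\mathbb E\big[(2D_\theta+F_A+F_B-4)1_G\big]\le3(\delta_A+\delta_B).\tag{11}$$

For $\sigma\in\{\sigma_i^A,\sigma_i^B\}$ we have $\frac{1-\theta_i^2}{1-\theta_i\sigma}\ge1+\theta_i(\sigma-\theta_i)\ge1$. Therefore

$$D_\theta^2F_AF_B\ge\prod_i\big(1+\theta_i(\sigma_i^A+\sigma_i^B-2\theta_i)\big)=\prod_i\big(1+\tfrac12\sigma_i^A\sigma_i^B\big)\ge K_{AB}^{-1/2}.$$

By the arithmetic–geometric mean inequality and the convexity of $K\mapsto K^{-1/8}$,

$$2D_\theta+F_A+F_B-4\ge4\big(K_{AB}^{-1/8}-1\big)\ge\tfrac12(1-K_{AB}).$$

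Together with (11), this proves (10).

**Conclusion.** Put $s_i=\sigma^A_i\sigma^B_i+\sigma^A_i\sigma^C_i+\sigma^B_i\sigma^C_i$. We can write

$$(1+\sigma_i^A\omega_i)(1+\sigma_i^B\omega_i)(1+\sigma_i^C\omega_i)=(1+s_i)(1+\rho_i\omega_i),$$

where $\rho_i\ge0$ depends only on $\omega_1,\dots,\omega_{i-1}$. Setting $\omega_i=-1$ shows that $\rho_i\le1$, so $\rho$ is a tilt. Multiplying over $i$ and using $\mathbb ED_\rho=1$ gives

$$\mu(A)\mu(B)\mu(C)=\mathbb E\Big[1_T\prod_i(1+s_i)^{-1}\Big]\ge\mathbb E\big[1_TK_{AB}K_{AC}K_{BC}\big].$$

Let $\Gamma=G_A\cap G_B\cap G_C$ and $\delta=\delta_A+\delta_B+\delta_C$. The part of $\{\omega\in T\}$ outside $\Gamma$ has probability at most $\delta$. By (10) and its two analogues,

$$m-\mu(A)\mu(B)\mu(C)\le\delta+\mathbb E\big[\big((1-K_{AB})+(1-K_{AC})+(1-K_{BC})\big)1_\Gamma\big]\le13\,\delta.\qquad∎$$

## 6. Proof of Theorem 4

Call a family of monotone functions *good* if Sahi's functional is nonnegative on every nonempty subfamily, under every FKG measure on the lattice.

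The family $(g_i)$ is good. In case (a) this follows from Lemma 5 and the theorem of [LS] that $E_n\ge0$ for all monotone functions on $[0,1]^2$. In case (b) it follows from Theorem 1, the FKG inequality, and Sahi's identity [S, Theorem 6]

$$E_n(g_1,\dots,g_{n-1},1)=(n-2)E_{n-1}(g_1,\dots,g_{n-1}).$$

We insert the factors $k_i$ one at a time. So it suffices to show that if $(g_1,\dots,g_n)$ is good and $k$ satisfies the hypotheses on the $k_i$, then $(g_1,\dots,g_{n-1},kg_n)$ is good. We use induction on $n$. The case $n=1$ is trivial, and proper subfamilies are covered by the induction hypothesis.

Fix an FKG measure $\mu$. For $s\in[0,1]$ put $Z_s=\mathbb E_\mu k^s$. The measure $\mu_s=k^s\mu/Z_s$ is FKG. Consider the family

$$(g_1,\dots,g_{n-1},\ Z_sk^{1-s}g_n)$$

under $\mu_s$. Let $m_s(S)$ be its moments, and let $\mathcal E_s(S)$ be Sahi's functional of the subfamily indexed by $S$. By induction, $\mathcal E_s(S)\ge0$ for every nonempty $S\ne[n]$.

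If $n\in S$, then $m_s(S)$ does not depend on $s$. If $n\notin S$, the FKG inequality gives

$$\frac{d}{ds}m_s(S)=\operatorname{Cov}_{\mu_s}\Big(\prod_{i\in S}g_i,\ \log k\Big)\ge0.$$

Differentiate (1), collecting the partitions that contain a given block, as is done for cycles in [LS, §3.2]:

$$\frac{d}{ds}\mathcal E_s([n])=-\sum_{\emptyset\ne S\subseteq[n-1]}(|S|-1)!\;\mathcal E_s([n]\setminus S)\,\frac{d}{ds}m_s(S)\le0.$$

Hence

$$E_n^{\mu}(g_1,\dots,g_{n-1},kg_n)=\mathcal E_0([n])\ge\mathcal E_1([n])=Z_1E_n^{\mu_1}(g_1,\dots,g_n)\ge0.\qquad∎$$
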